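\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsc}{\boldsymbol{c}}
\newcommand{\bse}{\boldsymbol{e}}
\newcommand{\bsg}{\boldsymbol{g}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bstau}{\boldsymbol{\tau}}
\newcommand{\bsomega}{\boldsymbol{\omega}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
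\allowdisplaybreaks

\begin{document}

\title{Every uniformly spread point set is almost isometric to a $(t,m,d)$-net}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Keywords:} Quasi-Monte Carlo, $(t,m,d)$-net, maximin design, mesh ratio, sphere packing, bi-Lipschitz equivalence

\noindent\textbf{AMS subject classifications:} 05B40, 11K36, 11K38, 52C17, 62K05\par}

\begin{abstract}
We determine, up to arbitrarily small distortion, which geometries a $(t,m,d)$-net can have. Let $d\ge2$, and take $N=b^m$ points on the torus to which the Lebesgue measure can be distributed in equal shares by moving no mass farther than $KN^{-1/d}$. Every net satisfies such a condition. We prove that, conversely, the points can be deformed into a $(t,m,d)$-net in base $b$ with $t=O(\log(K/\varepsilon))$, in such a way that every distance $r$ changes by at most $\varepsilon(r+2N^{-1/d})$. This order of $t$ is best possible. Consequently, in every dimension and every $\ell_p$ norm, nets with bounded $t$ come within a factor $1+\varepsilon$ of the best separation radius, toroidal covering radius and toroidal mesh ratio of all point sets. The boundary of the cube, on the other hand, is a real obstruction: in high dimensions, the Euclidean mesh ratio of low-discrepancy point sets in the cube eventually exceeds $3$.
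\end{abstract}

\sloppy

\section{Introduction}

How much geometric quality does a point set lose when it is required to be a $(t,m,d)$-net? Nets are the standard low-discrepancy point sets of quasi-Monte Carlo (QMC) theory \cite{N92}, whereas space-filling designs are judged by their separation radius, their covering radius, and the quotient of the latter by the former, called the mesh ratio. A family with bounded mesh ratio is called \emph{quasi-uniform}.

Nets with large minimum distance were sought in \cite{GHSK08,GK09}. After Goda \cite{G24} had shown that the two-dimensional Sobol' sequence is not quasi-uniform, lattices were studied in \cite{DGLPS} and digital nets in \cite{DGS}. In the latter paper, Dick, Goda and Suzuki proved that the Larcher--Pillichshammer nets are quasi-uniform, gave several negative examples, and left the case $d\ge3$ open. A recent preprint of Gr\"unschlo\ss\ \cite{Gr26} announces quasi-uniform low-discrepancy digital sequences in every dimension. This line of work asks whether particular constructions attain the right order $N^{-1/d}$ for both radii. Here we prescribe the geometry first and ask whether some net realizes it.

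Our main result, Theorem~\ref{thm:main}, says that there is only one obstruction. A net must be \emph{uniformly spread} in the sense of Definition~\ref{def:spread}, and every uniformly spread set of $b^m$ points is an almost isometric copy of a net whose $t$-value is bounded independently of $m$. No periodicity or algebraic structure is assumed, every pair of points is controlled, and the net property holds exactly. For example, the regular grid has star discrepancy of order $N^{-1/d}$, yet a change of at most one percent in each of its toroidal distances lowers this to $O((\log N)^{d-1}/N)$. It also follows that nets can be arbitrarily close to optimal maximin designs, even in the dimensions in which the densest sphere packing is unknown.

We complement this with two negative results. Our bound on $t$ has the optimal order. Moreover, once covering is measured in the cube instead of the torus, low discrepancy does have a price. In particular, for $d\ge7$ no low-discrepancy family attains the Euclidean mesh ratio $2$ of greedy packing \cite{PZ23}. This bears on the question in \cite{DGLPS,DGS} of how the mesh ratio of QMC point sets depends on the dimension.

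Section~\ref{sec:prelim} contains the definitions, related work and the tools that we quote. The main theorem is proved in Section~\ref{sec:main} and applied to optimal designs in Section~\ref{sec:optimal}. Section~\ref{sec:negative} contains the negative results.

\section{Preliminaries}\label{sec:prelim}

We fix integers $b\ge2$ and $d\ge2$. The letter $C$ denotes constants that depend only on $b$ and $d$ and may change from line to line. Point sets are counted with multiplicity, and $[W]:=\{0,1,\ldots,W-1\}$.

\subsection{Nets and quasi-uniformity}

An \emph{elementary interval} in base $b$ is a set $\prod_{j=1}^d[a_jb^{-c_j},(a_j+1)b^{-c_j})\subseteq[0,1)^d$ with integers $a_j,c_j\ge0$. A set of $b^m$ points in $[0,1)^d$ is a \emph{$(t,m,d)$-net in base $b$} if each elementary interval of volume $b^{t-m}$ contains exactly $b^t$ of them. Its star discrepancy satisfies $D^*\le Cb^tm^{d-1}/b^m$ for $m\ge1$, see \cite[Chapter~4]{N92}.

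We identify $[0,1)^d$ with $\TT=\RR^d/\ZZ^d$ and write $\|\bsx\|_{p,T}=\min_{\bsz\in\ZZ^d}\|\bsx-\bsz\|_p$ for $p\in[1,\infty]$. As in \cite{DGS}, the covering radius, separation radius and mesh ratio of $P=\{\bsx_0,\ldots,\bsx_{N-1}\}$ are
\[
h_p(P)=\sup_{\bsx\in[0,1]^d}\min_n\|\bsx-\bsx_n\|_p,\qquad
q_p(P)=\min_{n\ne n'}\frac{\|\bsx_n-\bsx_{n'}\|_p}{2},\qquad
\rho_p=\frac{h_p}{q_p}.
\]
Using $\|\cdot\|_{p,T}$ instead gives $h_{p,T}$, $q_{p,T}$ and $\rho_{p,T}$. Clearly $q_p\ge q_{p,T}$.

\subsection{Uniformly spread point sets}

The following is a finite version of a notion of Laczkovich \cite{L92}.

\begin{definition}\label{def:spread}
We call $P=\{\bsx_0,\ldots,\bsx_{N-1}\}\subset\TT$ \emph{$K$-spread} if $\TT$ has a partition into sets $\Omega_0,\ldots,\Omega_{N-1}$ of measure $1/N$ such that $\|\bsx-\bsx_n\|_{\infty,T}\le KN^{-1/d}$ for all $n$ and all $\bsx\in\Omega_n$. A family is \emph{uniformly spread} if all its members are $K$-spread for one $K$.
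\end{definition}

If $\TT$ is partitioned into pieces of diameter at most $KN^{-1/d}$, each containing a number of points proportional to its volume, then $P$ is $K$-spread. Thus grids and jittered samples are $1$-spread, and every $(t,m,d)$-net in base $b$ is $b^{1+t/d}$-spread.

\subsection{Some known results}

Besides the papers named above, the closest earlier work comes from computer graphics. Ahmed et al.\ \cite{A16} rearrange a planar low-discrepancy set by local permutations so that it imitates a reference set, and Ahmed and Wonka \cite{AW21} optimize planar dyadic nets numerically. Smirnov and Vershynin \cite{SV26} obtain low discrepancy from a random sample by relocating a small fraction of its points. We instead move all points and preserve their mutual distances. Randomization by itself does not produce good geometry: Suzuki \cite{S26} showed that Owen-scrambled nets have polynomially growing mesh ratio.

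Our proof borrows Moser's method for prescribing Jacobians \cite{M65}. From design theory it borrows the alternating corner relations of Graver and Jurkat \cite{GJ73}, and their use in a random greedy algorithm to correct an approximate solution, as in Keevash \cite{K14}. We also use the following standard facts.

\begin{enumerate}
\item[(F1)] If all the maximal prime powers dividing $B$ are at least $d$, then $(0,s,d)$-nets in base $B$ exist for every $s$ \cite[Section~4.5]{N92}. We always take $B:=b^d$.
\item[(F2)] If each column of a real matrix $A$ has $\ell_1$ norm at most $\Delta$, then for every real vector $\lambda$ there is an integer vector $\lambda'$ with $\|A(\lambda-\lambda')\|_\infty\le\Delta$ \cite{BF81,K87}.
\item[(F3)] If a real flow on a finite directed multigraph has integer net inflow at every vertex, then its values can be rounded up or down to integers without changing any net inflow \cite[Chapter~19]{Sch86}.
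\item[(F4)] A sum of at most $W$ independent random variables with values in $[-L,L]$ differs from its mean by more than $s$ with probability at most $2\exp(-s^2/(2WL^2))$ \cite{H63}.
\item[(F5)] Suppose that each of finitely many events has probability at most $1/(4\Delta)$, where $\Delta\ge1$, and is mutually independent of all but at most $\Delta$ of the others. Then with positive probability none of them occurs \cite{EL75}.
\end{enumerate}

\section{Deforming a point set into a net}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $K\ge1$ and $0<\varepsilon\le1/2$, and let $P=\{\bsx_0,\ldots,\bsx_{N-1}\}\subset\TT$ be $K$-spread with $N=b^m$. Then there are a map $\bsu\colon\TT\to\RR^d$ and a $(t,m,d)$-net $Q=\{\bsy_0,\ldots,\bsy_{N-1}\}$ in base $b$ with
\[ t\le C\log(K/\varepsilon) \]
such that, for all $\bsx,\bsx'\in\TT$ and all $n$,
\begin{align}
\|\bsu(\bsx)-\bsu(\bsx')\|_\infty&\le\varepsilon\|\bsx-\bsx'\|_{\infty,T},\label{eq:lip}\\
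\|\bsy_n-\bsx_n-\bsu(\bsx_n)\|_{\infty,T}&\le\varepsilon N^{-1/d},\label{eq:jitter}\\
\|\bsu(\bsx)\|_\infty&\le C(K/\varepsilon)N^{-1/d}.\notag
\end{align}
\end{theorem}

By the triangle inequality, \eqref{eq:lip} and \eqref{eq:jitter} give, for all $p$, $n$ and $n'$,
\begin{equation}\label{eq:dist}
\bigl|\|\bsy_n-\bsy_{n'}\|_{p,T}-\|\bsx_n-\bsx_{n'}\|_{p,T}\bigr|
\le d^{1/p}\varepsilon\bigl(\|\bsx_n-\bsx_{n'}\|_{p,T}+2N^{-1/d}\bigr).
\end{equation}
The map $\bsx\mapsto\bsx+\bsu(\bsx)$ is onto by Banach's fixed point theorem, so that also
\begin{equation}\label{eq:cover}
h_{p,T}(Q)\le(1+d\varepsilon)h_{p,T}(P)+d\varepsilon N^{-1/d}.
\end{equation}
Nets with bounded $t$ are uniformly spread, and moving all points by $O(N^{-1/d})$ preserves this property. Together with \eqref{eq:dist}, this yields a characterization.

\begin{corollary}
Let $P_m\subset\TT$ have $b^m$ points, and suppose that $\inf_mb^{m/d}q_{\infty,T}(P_m)>0$. The following are equivalent:
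\begin{enumerate}
\item The family $\{P_m\}$ is uniformly spread.
\item For every $\varepsilon>0$, the sets $P_m$ can be turned into nets in base $b$ with bounded $t$-value by moving each point by $O(b^{-m/d})$, in such a way that every toroidal distance changes by a factor in $[1-\varepsilon,1+\varepsilon]$.
\end{enumerate}
\end{corollary}

To prove the theorem, we first reduce the net property to a local counting condition on a fine grid. A slowly varying random deformation makes this condition true in expectation, and hence approximately true. The remaining errors are then removed exactly by moving some points to adjacent cells.

\subsection{Balanced point sets}

Put $\Lambda=K/\varepsilon\ge2$. Let $M$ be the smallest power of $b$ with $M\ge2N^{1/d}/\varepsilon$, and let
\[ \alpha=N/M^d,\qquad R=KMN^{-1/d}. \]
Then $1/\alpha$ is a power of $b$ with $1<1/\alpha\le\Lambda^C$, and $1\le R\le2b\Lambda$.

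Let $C_0=C_0(b,d)$ be a large constant. If $M<B\Lambda^{C_0}$, then $m\le C\log\Lambda$, and the theorem holds with $t=m$, $\bsu=\boldsymbol0$ and $Q=P$. Otherwise we can write
\[ M=UW,\qquad \Lambda^{C_0}\le W<B\Lambda^{C_0},\qquad U\in\{B,B^2,\ldots\}. \]
Below, ``$W$ is large'' always refers to a condition $W\ge\Lambda^C$ with $C$ independent of $C_0$. We choose $C_0$ so that these finitely many conditions hold. In particular, $1/\alpha$ divides $W$.

We dilate by $M$ and work on $\TT_M=\RR^d/M\ZZ^d$ with the $\ell_\infty$ distance, keeping the names $\bsx_n$ and $\Omega_n$. Now $\Omega_n$ has volume $1/\alpha$ and lies within distance $R$ of $\bsx_n$. The unit cubes $\bsc+[0,1)^d$ with $\bsc\in[M]^d$ are called \emph{cells}. They are grouped into the \emph{blocks} $W\bsa+[W]^d$ with $\bsa\in[U]^d$.

An \emph{array} is a real function on $[W]^k$. A \emph{row} in direction $j$ is obtained by fixing all coordinates but the $j$-th, and a \emph{segment} is a set of consecutive positions in a row. Two arrays are \emph{equivalent}, written $f\sim g$, if they have the same sum over each row in each direction.

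\begin{definition}
Suppose that $N$ points are assigned to cells, $\mu(\bsc)$ of them to the cell $\bsc$. The assignment is \emph{balanced} if on every block $\mu$ is equivalent to the constant array $\alpha$.
\end{definition}

\begin{lemma}\label{lem:balanced}
Given a balanced assignment, each point can be placed in its cell so that, after division by $M$, the points form a $(t,m,d)$-net in base $b$ with $b^t=\alpha(BW)^d$.
\end{lemma}

\begin{proof}
Note that $t\le m$, since $N=\alpha(UW)^d$. By (F1) there is a net $Q_0$ in base $B$ with $U^d$ points and $t$-value $0$. Its points can be written as $(\bsa+\bsomega(\bsa))/U$ with $\bsa\in[U]^d$ and $\bsomega(\bsa)\in[0,1)^d$. A point assigned to the cell $W\bsa+\bsc$, where $\bsc\in[W]^d$, receives the final position
\[ (W\bsa+\bsc+\bsomega(\bsa))/M. \]

Let $E=\prod_jE_j$ be an elementary interval of volume $b^{t-m}=(B/U)^d$. For each $j$ there are a $b$-adic interval $E'_j$ and a set $Y_j\subseteq[W]$ with $\vol(E_j)=\vol(E'_j)|Y_j|/W$ and
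\[
\frac{Wa_j+c_j+\omega_j}{M}\in E_j\iff\frac{a_j+\omega_j}{U}\in E'_j\ \text{ and }\ c_j\in Y_j.
\]
Indeed, $E_j$ prescribes an initial part of the digit string of $(a_j,c_j,\omega_j)$. The prescribed digits of $c_j$ define $Y_j$, and the others define $E'_j$.

Some side of $E$ has length at least $1/U$, and for this side $Y_j=[W]$. Hence $\prod_jY_j$ is a union of parallel rows and holds exactly $\alpha\prod_j|Y_j|$ points in every block. The box $E'=\prod_jE'_j$ has volume at least $(B/U)^d$. It is therefore a disjoint union of elementary intervals in base $B$ of volume at least $U^{-d}$, and contains exactly $U^d\vol(E')$ points of $Q_0$. Thus $E$ contains $\alpha U^d\vol(E')\prod_j|Y_j|=N\vol(E)$ points.
\end{proof}

\subsection{A random deformation}

All randomness in this subsection comes from independent \emph{basic variables}, each attached to a site in $\TT_M$.

\begin{lemma}\label{lem:deform}
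There is a random map $\bsu\colon\TT_M\to\RR^d$ with the following properties:
\begin{enumerate}
\item[\normalfont(i)] It is always $\varepsilon$-Lipschitz and bounded by $CR/\varepsilon$.
\item[\normalfont(ii)] The value $\bsu(\bsx)$ depends only on the basic variables within distance $CR/\varepsilon^2$ of $\bsx$.
\item[\normalfont(iii)] The expected number of points $\bsx_n+\bsu(\bsx_n)$ in each cell is exactly $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=C_1R/\varepsilon$ with $C_1=C_1(d)$ large, and let $H$ be the smallest power of $b$ with $H\ge C_1S/\varepsilon$. Since $W$ is large, $M\ge4H$. Partition $\TT_M$ into cubes $\Gamma$ of side $H$. To the center of each we attach $3d$ basic variables $\xi_{\Gamma,i,r}$, uniform on $[0,1]$. Put $\psi_\Gamma(\bsx)=\max(0,1-\dist(\bsx,\Gamma)/H)$ and define $\bsv=(v_1,\ldots,v_d)$ by
\[
v_i(\bsx)=S\sum_{r=1}^3\dist\Bigl(\sum_\Gamma\psi_\Gamma(\bsx)\xi_{\Gamma,i,r},\,\ZZ\Bigr).
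\]
This map is bounded by $2S$ and is $CS/H$-Lipschitz. For each $\bsx$ some $\psi_\Gamma(\bsx)$ equals $1$, so the $3d$ inner sums are independent and uniform modulo $1$. Hence the coordinates of $\bsv(\bsx)$ are independent, and each is a sum of three independent variables uniform on $[0,S/2]$. The density $\varphi$ of $\bsv(\bsx)$ therefore does not depend on $\bsx$. It is continuously differentiable, is supported in $[0,2S]^d$, and satisfies $\|\nabla\varphi\|\le CS^{-d-1}$. We regard it as a function on $\TT_M$.

The points $\bsx_n+\bsv(\bsx_n)$ have mean density $\sum_n\varphi(\cdot-\bsx_n)$, which we make constant by Moser's method. For $\bsx\in\Omega_n$ let $\bstau(\bsx)\in[-R,R]^d$ represent $\bsx_n-\bsx$. For $s\in[0,1]$ put
\begin{align*}
f_s(\bsz)&=\alpha\int_{\TT_M}\varphi\bigl(\bsz-\bsx-(1-s)\bstau(\bsx)\bigr)\,\mathrm{d}\bsx,\\
\bsg_s(\bsz)&=-\alpha\int_{\TT_M}\bstau(\bsx)\,\varphi\bigl(\bsz-\bsx-(1-s)\bstau(\bsx)\bigr)\,\mathrm{d}\bsx.
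\end{align*}
Then $f_0=\sum_n\varphi(\cdot-\bsx_n)$, $f_1=\alpha$ and $\frac{\partial}{\partial s}f_s+\operatorname{div}\bsg_s=0$. The integrands vanish unless $\bsx$ is within distance $3S$ of $\bsz$, so
\[
|f_s-\alpha|\le\frac{C\alpha R}{S}\le\frac\alpha2,\quad
\|\nabla f_s\|\le\frac{C\alpha}{S},\quad
\|\bsg_s\|_\infty\le Rf_s,\quad
\|\nabla\bsg_s\|\le\frac{C\alpha R}{S}.
\]
Hence the vector field $\bsg_s/f_s$ is continuously differentiable, bounded by $R$ and $CR/S$-Lipschitz. Let $\chi$ be its flow from time $0$ to time $1$. By Liouville's formula, $\chi$ carries the density $f_0$ to $f_1=\alpha$. The map $\chi-\mathrm{id}$ is bounded by $R$, and it is $CR/S$-Lipschitz by Gronwall's inequality.

For large $C_1$, both $\bsv$ and $\chi-\mathrm{id}$ are $\varepsilon/3$-Lipschitz. Since $\chi$ is deterministic, $\bsu(\bsx)=\bsv(\bsx)+(\chi-\mathrm{id})(\bsx+\bsv(\bsx))$ has all three properties.
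\end{proof}

From now on, $\mu(\bsc)$ is the number of points $\bsx_n+\bsu(\bsx_n)$ in the cell $\bsc$. We describe movements of points by flows on the grid.

The \emph{edge} $(\bsc,i)$ leads from the cell $\bsc$ to the cell $\bsc+\bse_i$ modulo $M$, and we regard it as located at $\bsc$. A \emph{flow} $F$ assigns a real number $F_i(\bsc)$ to each edge. Its net inflow is
\[ \partial F(\bsc)=\sum_{i=1}^d\bigl(F_i(\bsc-\bse_i)-F_i(\bsc)\bigr). \]
Fix a block, a direction $i$ and a value of $c_i$. The corresponding edges $(\bsc,i)$ with $\bsc$ in the block form a \emph{sheet}, which we identify with $[W]^k$, where henceforth $k:=d-1$. A sheet is a \emph{face} if its edges leave the block, and it is \emph{inner} otherwise. An \emph{inner flow} of a block is a flow supported on its inner sheets.

Give each point a label, uniform in $\{\pm\bse_1,\ldots,\pm\bse_d\}$, as a further basic variable attached to $\bsx_n$. The edge $(\bsc,i)$ is \emph{$(+1)$-available} if the cell $\bsc$ contains a deformed point with label $\bse_i$. It is \emph{$(-1)$-available} if the cell $\bsc+\bse_i$ contains one with label $-\bse_i$. A flow $\Psi$ with values in $\{0,\pm1\}$ is \emph{realizable} if each edge with value $\sigma\ne0$ is $\sigma$-available. Different edges are served by different points. So we can then pass from $\mu$ to $\mu+\partial\Psi$ by moving each point at most once, to an adjacent cell.

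For $\bsv,\bsz\in[W]^k$ and $I\subseteq\{1,\ldots,k\}$, the \emph{corner} $\bsv^I$ has coordinates $z_j$ for $j\in I$ and $v_j$ for $j\notin I$. Writing $\mathbf1_{\bsv}$ for the indicator of $\bsv$, we have $\bigotimes_j(\mathbf1_{v_j}-\mathbf1_{z_j})\sim0$, that is,
\begin{equation}\label{eq:corner}
\mathbf1_{\bsv}\sim\sum_{I\ne\emptyset}(-1)^{|I|+1}\mathbf1_{\bsv^I}.
\end{equation}
In a sheet, we call $\bsz$ \emph{good for $(\bsv,\sigma)$} if $z_j\ne v_j$ for all $j$ and $\bsv^I$ is $(-1)^{|I|+1}\sigma$-available for all $I\ne\emptyset$.

\begin{lemma}\label{lem:outcome}
There are $\gamma\in[\Lambda^{-C},1]$, with $C$ independent of $C_0$, an outcome of the basic variables, and a flow $J$ with $\partial J=\mu-\alpha$, such that the following hold in every sheet and for $\sigma=\pm1$:
\begin{enumerate}
\item[\normalfont(i)] The sum of $J$ over any segment has absolute value at most $W^{2/3}$.
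\item[\normalfont(ii)] At least $\gamma W^k$ edges are $\sigma$-available.
\item[\normalfont(iii)] For each $\bsv$, at least $\gamma W^k$ positions $\bsz$ are good for $(\bsv,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$, send one unit from the cell of $\bsx_n$ to the cell of $\bsx_n+\bsu(\bsx_n)$ along the shortest path that changes the coordinates in the order $1,\ldots,d$. Let $\tilde J$ be the total flow and put $J=\tilde J-\EE\tilde J$. By Lemma~\ref{lem:deform}(iii), $\partial J=\mu-\EE\mu=\mu-\alpha$.

A cube of side $r$ contains at most $\alpha(r+2R)^d$ of the points $\bsx_n$. By Lemma~\ref{lem:deform}(i), it follows that $|\tilde J|\le\Lambda^C$ and $\mu\le\Lambda^C$. As $\EE\mu=\alpha$, each cell is occupied with probability at least $\Lambda^{-C}$. Hence there is an integer $L\le\Lambda^C$, independent of $W$, with three properties. First, $|\tilde J|\le L$. Second, each edge is $\sigma$-available with probability at least $1/L$. Third, the value of $\tilde J$ on an edge and the availability of that edge depend only on the basic variables within distance $L$ of it.

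Fix a sheet and one of its directions $j$. A \emph{pattern} is a set of at most $2^d$ edges of the sheet, each with a sign, which have the same $j$-th coordinate and are pairwise more than $2L$ apart. We consider two kinds of sums $\sum_sX_s$.
\begin{itemize}
\item For a segment in direction $j$, let $X_s$ be the value of $\tilde J$ on its edge with $j$-th coordinate $s$.
\item For a pattern and $s\in[W]$, set the $j$-th coordinate of all its edges to $s$, and let $X_s$ indicate that all the resulting edges are available with the given signs. By independence, $\EE X_s\ge\kappa:=L^{-2^d}$.
\end{itemize}
In both cases $|X_s|\le L$, and the $X_s$ with $s$ in a fixed residue class modulo $3L$ are independent. Applying (F4) to each class gives
\[
\PP\Bigl(\Bigl|\sum_s(X_s-\EE X_s)\Bigr|>W^{2/3}\Bigr)\le6L\exp\Bigl(-\frac{W^{1/3}}{18L^4}\Bigr).
\]
There are at most $W^C$ such sums in a block. The event that one of them deviates by more than $W^{2/3}$ depends only on basic variables within distance $L$ of the block. It is thus mutually independent of the corresponding events for all but at most $3^d$ blocks. Since $W$ is large, (F5) yields an outcome in which no sum deviates by more than $W^{2/3}$. This proves (i).

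Put $\gamma=(\kappa/2)^k$. Patterns with one edge give (ii). For (iii), choose $z_1,\ldots,z_k$ in turn, subject to $|z_j-v_j|>2L$. Once $z_1,\ldots,z_{j-1}$ are fixed, the corners $\bsv^I$ with $\max I=j$ form a pattern with $j$-th coordinate $z_j$. So at least $\kappa W-W^{2/3}-4L-1\ge\kappa W/2$ choices of $z_j$ make all of them available with the required signs.
\end{proof}

\subsection{Exact correction of the row sums}

We fix the outcome of Lemma~\ref{lem:outcome}. The next three lemmas represent the error in a block first by a small real flow, then by a sparse integer flow, and finally by a realizable flow. We shall use that, for inner flows $G$ and $G'$ of a block,
\begin{equation}\label{eq:sheets}
G\sim G'\text{ on every sheet}\quad\Longrightarrow\quad\partial G\sim\partial G'.
\end{equation}
Indeed, when $\partial G$ is summed over a row in direction $j$, the terms with $G_j$ telescope to zero, and the remaining terms are row sums of $G$ in sheets.

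\begin{lemma}\label{lem:real}
Let $F$ be a flow whose sum over each segment of each sheet has absolute value at most $\eta W$. If $\partial F$ has total sum zero on a block, then this block has an inner flow $\Phi$ with $\partial\Phi\sim\partial F$ and $|\Phi|\le C\eta$.
\end{lemma}

\begin{proof}
Call an array on the block \emph{cheap} if it equals $\partial\Phi$ for an inner flow with $|\Phi|\le C\eta$. Let $A_j$ be the operator that averages along rows in direction $j$. We make two observations.

(a) If $f$ is cheap, then so is $A_jf$. To see this, average $\Phi_i$ for $i\ne j$ and discard $\Phi_j$.

(b) If $f$ has total sum zero and its segment sums in one direction $i$ are bounded by $C\eta$, then $f$ is cheap. Indeed, $f-A_if$ is cheap, with $\Phi_i$ given by the negatives of its partial sums in direction $i$. Also $|A_if|\le C\eta/W$, so the segment sums of $A_if$ in every direction are bounded by $C\eta$. We repeat the step with the other directions and end with $A_1\cdots A_df=0$.

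Let $f=\partial F$ on the block. The $A_j$ commute, so $\prod_j(\mathrm{id}-A_j)f\sim0$. Expanding the product shows that $f$ is equivalent to a signed sum of $2^d-1$ arrays of the form $A_{j_1}\cdots A_{j_r}f$ with $r\ge1$. By (a), it suffices to prove that each $A_jf$ is cheap.

Let $F_i^-$ and $F_i^+$ be the values of $F_i$ on the faces $c_i=-1$ and $c_i=W-1$, regarded as arrays on the block that do not depend on $c_i$. For $i\ne j$ we have $|A_jF_i|\le\eta$ on $-1\le c_i\le W-1$. Let $\Phi_i$ be $A_jF_i$ minus the function that interpolates linearly in $c_i$ between $A_jF_i^-$ and $A_jF_i^+$, and let $\Phi_j=0$. Then $\Phi$ is an inner flow, $|\Phi|\le2\eta$, and
\[
A_jf-\partial\Phi=\frac{F_j^--F_j^+}{W}+\sum_{i\ne j}\frac{A_jF_i^--A_jF_i^+}{W}.
\]
This array has total sum zero, and its segment sums in any direction other than $j$ are bounded by $2d\eta$. It is cheap by (b).
\end{proof}

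Let $w$ be the largest power of $b$ with $w\le W^{1/(2d)}$. Then $w^d$ divides $W$, and $w\le W^{1/4}$.

\begin{lemma}\label{lem:integer}
Let $f$ be an integer array on a block with $f\sim\partial\Phi$, where $\Phi$ is an inner flow and $|\Phi|\le CW^{-1/4}$. Then there is an integer inner flow $G$ with $\partial G\sim f$ such that the sum of $|G|$ over each row of each sheet is at most $CW/w$.
\end{lemma}

\begin{proof}
Since $f$ has total sum zero, $f=\partial G^{0}$ for some integer inner flow $G^{0}$. The difference $G^{0}-\Phi$ lies in the space $\mathcal V$ of inner flows whose net inflow is equivalent to $0$.

The inner flows with zero net inflow are spanned by the circulations around unit squares. The arrays equivalent to $0$ are spanned by the products $\bigotimes_{j=1}^d(\mathbf1_{c_j}-\mathbf1_{c_j+1})$, and each such product is the net inflow of a flow with values $\pm1$ on $2^{d-1}$ parallel edges. Thus $\mathcal V$ is spanned by integer flows $g_\nu$ of $\ell_1$ norm at most $2^d$. Write $G^{0}-\Phi=\sum_\nu\lambda_\nu g_\nu$.

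Cut each sheet into small cubes of side $w$, and call their rows \emph{short}. Each edge lies in $k$ short rows. By (F2) there are integers $\lambda'_\nu$ such that the sums of $\sum_\nu(\lambda_\nu-\lambda'_\nu)g_\nu$ over short rows are bounded by $k2^d$. Therefore
\[
G^{1}=G^{0}-\sum_\nu\lambda'_\nu g_\nu=\Phi+\sum_\nu(\lambda_\nu-\lambda'_\nu)g_\nu
\]
is an integer inner flow with $\partial G^{1}\sim f$, and its sums over short rows are bounded by $C$.

Consider one small cube $[w]^k$ with a reference position $\bsz$. Let $\pi_j$ be the operator that concentrates the sum of each short row in direction $j$ at its position with $j$-th coordinate $z_j$. These operators commute, so the integer array
\[ G=G^{1}-\prod_{j=1}^k(\mathrm{id}-\pi_j)G^{1} \]
has the same sums over short rows as $G^{1}$. Expanding the product gives
\[
|G(\bsv)|\le C\sum_{I\ne\emptyset}w^{|I|-1}\,\mathbf1\{v_j=z_j\text{ for all }j\in I\}.
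\]
For each $\bsv$, the average of this bound over $\bsz\in[w]^k$ is at most $C/w$.

Number the reference positions by the residues modulo $w^k$. In the small cube with index $(s_1,\ldots,s_k)$, use the position with number $s_1+\cdots+s_k$. A row of the sheet crosses $W/w$ consecutive small cubes, always in the same relative position. Since $w^k$ divides $W/w$, it meets all reference positions equally often. So the sum of $|G|$ over the row is at most $CW/w$. Finally, $\partial G\sim f$ by \eqref{eq:sheets}.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $\delta=\gamma^2/2^{2k+4}$. Let $G$ be an integer array on a sheet such that the sum of $|G|$ over each row is at most $\delta W$. Then $G$ is equivalent to a realizable flow on this sheet.
\end{lemma}

\begin{proof}
Put $\theta=\gamma/2^{k+1}$. Write $G$ as a sum of units $\sigma\mathbf1_{\bsv}$ without cancellation, and treat the units in a fixed order. For the current unit, choose $\bsz$ uniformly among the positions that are good for $(\bsv,\sigma)$ and whose corners $\bsv^I$, $I\ne\emptyset$, are all unused. Replace the unit according to \eqref{eq:corner} and declare these corners used. Abort if some row contains more than $\theta W$ used edges. If the process does not abort, it produces a realizable flow equivalent to $G$.

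Suppose that the process has not yet aborted. For fixed $I\ne\emptyset$, the corner $\bsv^I$ is used for at most $\theta W^k$ positions $\bsz$. By Lemma~\ref{lem:outcome}(iii), at least $\gamma W^k/2$ choices remain. Hence each $\bsz$ is chosen with conditional probability at most $2/(\gamma W^k)$.

Fix a row $\ell$ in direction $j$, and let $X$ be its final number of used edges. For $\bsz$ uniform on $[W]^k$, the probability that $\bsv^I\in\ell$ is $W^{-|I\setminus\{j\}|}$ if $\bsv$ agrees with $\ell$ outside $I\cup\{j\}$, and is zero otherwise. These $\bsv$ fill $W^{|I\setminus\{j\}|}$ rows, each carrying at most $\delta W$ units. The conditional means of the increments of $X$ therefore have deterministic bounds whose sum is at most $2^{k+1}\delta W/\gamma=\theta W/4$.

Each increment is at most $2$, and $\exp(x/2)\le1+x$ on $[0,2]$. Thus $\EE\exp(X/2)\le\exp(\theta W/4)$, and $\PP(X>\theta W)\le\exp(-\theta W/4)$. There are $kW^{k-1}$ rows and $W$ is large, so the process succeeds with positive probability.
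\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first correct the number of points in each block. Summing $J$ over each face gives a flow on the multigraph whose vertices are the blocks and whose arcs are the faces. Its net inflow at a block is the sum of $\mu-\alpha$ over the block, which is an integer. Round this flow by (F3). By Lemma~\ref{lem:outcome}(i), the rounded value $\phi$ on a face satisfies $|\phi|\le2W^{k-1/3}$.

Partition the face into the $W$ diagonals $\{\bsv:v_1+\cdots+v_k\equiv s \pmod W\}$, each of which meets every row once. Suppose that $\phi\ne0$, and let $\sigma$ be the sign of $-\phi$. Put $r=\lceil2W^{2/3}/\gamma\rceil\le W$. By Lemma~\ref{lem:outcome}(ii), the $r$ diagonals with the most $\sigma$-available edges contain at least $r\gamma W^{k-1}\ge|\phi|$ of them. Give the value $\sigma$ to $|\phi|$ of these edges.

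Doing this on all faces defines a realizable flow $\Psi'$. Put $F=J+\Psi'$. Then $\partial F=\mu+\partial\Psi'-\alpha$ has total sum zero on every block. Since $W$ is large, the segment sums of $F$ are bounded by $W^{2/3}+r\le W^{3/4}$.

We next correct the rows of each block. Let $\mu_0(\bsc)=1$ if $1/\alpha$ divides $c_1+\cdots+c_d$, and $\mu_0(\bsc)=0$ otherwise. Then $\mu_0\sim\alpha$, so the integer array $f=\mu+\partial\Psi'-\mu_0$ is equivalent to $\partial F$. Lemma~\ref{lem:real} with $\eta=W^{-1/4}$ and Lemma~\ref{lem:integer} give an integer inner flow $G$ with $\partial G\sim f$. As $W$ is large, the row sums of $|G|$ are at most $CW/w\le\delta W$. Apply Lemma~\ref{lem:realize} to $-G$ on every inner sheet of every block, and call the resulting flow $\Psi''$.

The flows $\Psi'$ and $\Psi''$ have disjoint supports, so their sum is realizable. By \eqref{eq:sheets}, on every block we have
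\[ \mu+\partial(\Psi'+\Psi'')\sim\mu_0+f-\partial G\sim\alpha. \]
Thus we reach a balanced assignment by moving each point at most once to an adjacent cell. Lemma~\ref{lem:balanced} turns it into a net with $t\le d\log_b(BW)\le C\log\Lambda$. Each point ends within distance $2$ of $\bsx_n+\bsu(\bsx_n)$. After division by $M$, the three estimates of the theorem follow from $2/M\le\varepsilon N^{-1/d}$, $R/M=KN^{-1/d}$ and Lemma~\ref{lem:deform}(i).
\end{proof}

\section{Nets with nearly optimal radii}\label{sec:optimal}

For a periodic set $Z\subset\RR^d$, let $q_p(Z)$ and $h_p(Z)$ be its separation and covering radii in $\RR^d$.

\begin{theorem}\label{thm:periodic}
Let $Z\subset\RR^d$ be a union of $b^r$ distinct cosets of a lattice, $r\ge0$, with one point per unit volume. For every $\varepsilon>0$ there is $t$ such that, for each $m\ge t$, some $(t,m,d)$-net $Q$ in base $b$ satisfies
\[
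b^{m/d}q_{p,T}(Q)\ge(1-\varepsilon)q_p(Z),\qquad b^{m/d}h_{p,T}(Q)\le(1+\varepsilon)h_p(Z)
\]
for all $p\in[1,\infty]$.
\end{theorem}

\begin{proof}
Write the lattice as $X\ZZ^d$ with $\det X=b^r$, and let $m=dl+s$ with $0\le s<d$. The group $\mathrm{SL}_d(\ZZ[1/b])$ is dense in $\mathrm{SL}_d(\RR)$, because elementary matrices generate the latter. So there is a matrix $Y_s$ over $\ZZ[1/b]$ with determinant $b^{s-r}$ for which $E_s=b^{s/d}(XY_s)^{-1}$ is as close to the identity as we wish.

For large $l$, the matrix $Y=b^lY_s$ is integral with determinant $b^{m-r}$. The set $(XY)^{-1}Z=b^{-m/d}E_sZ$ is invariant under $Y^{-1}\ZZ^d\supseteq\ZZ^d$, and it defines a set $P$ of $b^m$ points in $\TT$. The fundamental parallelepipeds of $Y^{-1}\ZZ^d$ contain $b^r$ points each and have diameter $O(b^{-m/d})$. Hence $P$ is $K$-spread with $K$ independent of $m$. Now apply Theorem~\ref{thm:main} with a sufficiently small parameter, and use \eqref{eq:dist} and \eqref{eq:cover}. Enlarging $t$ excludes the small values of $m$.
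\end{proof}

For example, the hexagonal lattice gives planar nets with $\rho_{2,T}\le2/\sqrt3+\varepsilon$. The $E_8$ and Leech lattices give nets with $\rho_{2,T}\le\sqrt2+\varepsilon$ in dimensions $8$ and $24$.

To compare nets with arbitrary designs, let $q_p^*(N)$ be the supremum of $q_p$ over all sets of $N$ points in $[0,1]^d$. Let $h^*_{p,T}(N)$ and $\rho^*_{p,T}(N)$ be the corresponding infima of $h_{p,T}$ and $\rho_{p,T}$. Greedy packing, in which each new point is as far as possible from the earlier ones, shows that $\rho^*_{p,T}(N)\le2$ for $N\ge2$; see \cite{PZ23}.

\begin{corollary}\label{cor:optimal}
For all $p\in[1,\infty]$ and $\varepsilon>0$ there is $t$ such that, for every $m\ge t$, each of the following is satisfied by some $(t,m,d)$-net $Q$ in base $b$:
\begin{enumerate}
\item[\normalfont(i)] $q_p(Q)\ge(1-\varepsilon)\,q_p^*(b^m)$;
\item[\normalfont(ii)] $h_{p,T}(Q)\le(1+\varepsilon)\,h^*_{p,T}(b^m)$;
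\item[\normalfont(iii)] $\rho_{p,T}(Q)\le(1+\varepsilon)\,\rho^*_{p,T}(b^m)$;
\item[\normalfont(iv)] $\rho_{\infty,T}(Q)\le1+\varepsilon$ and $\rho_\infty(Q)\le2+\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $r_0$ so large that every set $P\subset\TT$ of $b^r$ points with $r\ge r_0$ has $q_{p,T}(P)<1/2$. The radii of $Z=b^{r/d}(P+\ZZ^d)$ are then $b^{r/d}$ times the toroidal radii of $P$. For (ii), choose $r\ge r_0$ and $P$ so that $b^{r/d}h_{p,T}(P)$ is close to its positive infimum over all such pairs $(r,P)$, and apply Theorem~\ref{thm:periodic}. For (iii), do the same with $\rho_{p,T}(P)$.

For (i), take a large $r$ and a set of $b^r$ points in the cube with separation radius $q$, such that $b^{r/d}q$ is close to $\limsup_mb^{m/d}q_p^*(b^m)$. After scaling by $1/(1+2q)$, its toroidal separation radius is at least $q/(1+2q)$. Since $q$ is small, Theorem~\ref{thm:periodic} and $q_p\ge q_{p,T}$ give the claim.

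For (iv), take $Z=\ZZ^d$. Every closed cube of side $2h_{\infty,T}(Q)$ inside $[0,1)^d$ contains a point of $Q$. Hence $h_\infty(Q)\le2h_{\infty,T}(Q)$ for large $m$.
\end{proof}

\section{Obstructions}\label{sec:negative}

\subsection{The size of the \texorpdfstring{$t$}{t}-value}

\begin{theorem}
For all $K\ge1$ and $0<\varepsilon\le1/2$ and infinitely many $m$, there is a $K$-spread set of $b^m$ points for which \eqref{eq:lip} and \eqref{eq:jitter} force
\[ t\ge\tfrac14\log_b(K/\varepsilon)-C. \]
\end{theorem}

\begin{proof}
A closed axis-parallel box in $\TT$ with side lengths in $(0,1)$ and volume at most $2^d/N$ is covered by $2^d$ elementary intervals of volume at most $(2b)^d/N$. So it contains at most $Cb^t$ points of a $(t,m,d)$-net. Let $N=n^d$, where $n$ is a large power of $b$.

Suppose that $K\ge1/\varepsilon$, and let $r$ be the largest power of $b$ with $r\le K$. Take each point of the grid of spacing $r/n$ with multiplicity $r^d$. By \eqref{eq:jitter}, the copies of one point end in a cube of side $1/n$. Thus $r^d\le Cb^t$.

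Suppose that $K<1/\varepsilon$, and let $r=\lfloor\varepsilon^{-1/d}\rfloor$. Take the grid of spacing $1/n$. By \eqref{eq:lip} and \eqref{eq:jitter}, the points of $n^{-1}(\{0\}\times[r]^{d-1})$ end in a box with one side of length $2\varepsilon r/n$ and the other sides of length $2r/n$. Its volume is at most $2^d/N$, so $r^{d-1}\le Cb^t$.

In both cases $Cb^t\ge\max(K,1/\varepsilon)^{1/2}\ge(K/\varepsilon)^{1/4}$.
\end{proof}

\subsection{The boundary of the cube}

The toroidal distance in parts (ii) and (iii) of Corollary~\ref{cor:optimal} cannot be replaced by the ordinary one. Covering an edge of the cube efficiently takes a surplus of points near it, and low discrepancy forbids such a surplus. Let $V_p$ be the volume of the $\ell_p$ unit ball in $\RR^d$, and let $\Delta_p$ be the maximal density of a packing by its translates.

\begin{theorem}\label{thm:boundary}
For infinitely many $N$, let $P_N\subset[0,1)^d$ have $N$ points, and suppose that $D^*(P_N)=o(N^{-1+1/d})$. Then
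\[
\liminf_{N\to\infty}NV_p\,h_p(P_N)^d\ge2^{d-1}\qquad\text{and}\qquad
\liminf_{N\to\infty}\rho_p(P_N)\ge\Bigl(\frac{2^{d-1}}{\Delta_p}\Bigr)^{1/d}.
\]
\end{theorem}

\begin{proof}
For the first claim, we may pass to a subsequence on which $h=h_p(P_N)=O(N^{-1/d})$. For $\bsz\in[0,\infty)^{d-1}$, let $\ell(\bsz)$ be the length of $\{s\in\RR:\|(s,\bsz)\|_p\le1\}$. This function is supported in $[0,1]^{d-1}$ and has Riemann integral $2^{1-d}V_p$. The balls of radius $h$ around the points cover the edge $[0,1]\times\{0\}^{d-1}$, so
\[ 1\le h\sum_{\bsx\in P_N}\ell(x_2/h,\ldots,x_d/h). \]
Given $\eta>0$, bound $\ell$ from above by a finite linear combination of indicators of half-open boxes whose integral is at most $2^{1-d}V_p+\eta$. The number of points in a box differs from $N$ times its volume by at most $2^dND^*(P_N)$. Therefore
\[ 1\le Nh^d(2^{1-d}V_p+\eta)+O_\eta\bigl(hND^*(P_N)\bigr). \]
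The last term tends to zero, and letting $\eta\to0$ proves the first claim.

The open balls of radius $q=q_p(P_N)$ around the points are disjoint and lie in a cube of side $1+2q$. Repeating this cube periodically gives $NV_pq^d\le\Delta_p(1+2q)^d$. As $q\to0$, the second claim follows.
\end{proof}

We have $\Delta_\infty=1$. For the Euclidean ball, $\Delta_2\le(d+2)2^{-1-d/2}$ by Blichfeldt \cite{B29}, which is less than $1/2$ for $d\ge7$. Moreover, $\Delta_2\le2^{-(0.599+o(1))d}$ as $d\to\infty$ by Kabatiansky and Levenshtein \cite{KL78}, and $2^{1.599}>3$. This gives the following.

\begin{corollary}
Every family as in Theorem~\ref{thm:boundary}, and in particular every family of nets with bounded $t$-value, satisfies $\liminf\rho_\infty\ge2^{1-1/d}$. It satisfies $\liminf\rho_2>2$ if $d\ge7$, and $\liminf\rho_2>3$ if $d$ is sufficiently large.
\end{corollary}

In view of Corollary~\ref{cor:optimal}(iv), the best asymptotic $\ell_\infty$ mesh ratio of nets in the cube lies between $2^{1-1/d}$ and $2$, and so it tends to $2$ as the dimension grows.

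\begin{remark}
The nets of Theorem~\ref{thm:main} are in general not digital, and the constant in the bound on $t$ is far too large for practical use. The theorem also concerns finite point sets only. For a sequence, the deformations needed at different scales would accumulate, and we do not know whether $(t,d)$-sequences can approach the toroidal mesh ratio $2$ in every dimension and norm.
\end{remark}

\end{document}
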